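# Section Rings and the Rigidity of Irreducible Hermitian Symmetric Spaces under Kähler Deformation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Hwang and Mok that a Kähler limit $X_0$ of copies of an irreducible Hermitian symmetric space $S$ of the compact type is biholomorphic to $S$. As in their work, an induction identifies the space of lines through a general point $x\in X_0$. A degree computation along one line then shows that the tangents to these lines form the same cone as on $S$. This cone constrains the leading Taylor terms at $x$ of sections of line bundles, and a dimension count shows that the leading terms make up the section ring of $S$. Thus $X_0$ degenerates in turn to $S$, and the local rigidity of $S$ ends the proof. No $G$-structures, prolongations or integrability theorems are used.

&nbsp;

An irreducible Hermitian symmetric space $S$ of the compact type has no nontrivial small deformations, by Bott [Bo, 1957]. This does not prevent a family of copies of $S$ from having a different limit: the reducible space $\mathbb P^1\times\mathbb P^1$ is also locally rigid, yet it specializes to the second Hirzebruch surface. Hwang and Mok [HM1, 1998] showed that in the irreducible case every Kähler limit is $S$ again. The purpose of this article is to give a simpler proof of their theorem. A *regular family* will mean a proper holomorphic submersion, and $\Delta$ denotes a disk centered at $0$.

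**Theorem 1.** *Let $\pi:X\to\Delta$ be a regular family whose fibers $X_t$, $t\neq0$, are all biholomorphic to an irreducible Hermitian symmetric space $S$ of the compact type. If $X_0$ is Kähler, then $X_0\cong S$.*

The algebraic version follows from it (cf. (5.2)).

**Theorem 1′.** *If one fiber of a smooth proper morphism of connected complex algebraic varieties is isomorphic to such a space $S$, then so is every fiber.*

For projective spaces and quadrics, Theorem 1 goes back to Hirzebruch–Kodaira [HK, 1957] and Brieskorn [Br, 1964]. In these two cases Siu [Si] and Hwang [Hw] removed the Kähler condition. The general proof in [HM1] has three steps.

1. The space of lines through a general point of $X_0$ is identified by induction on the dimension. Grassmannians require a separate analysis.
2. The tangents to these lines are shown to span the tangent space. Otherwise they span a distribution, which is proved to be integrable with algebraic leaves, contradicting $b_2=1$.
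3. The resulting cones define a flat $G$-structure. It is extended to all of $X_0$, and Ochiai's theorem [Oc] is applied.

Later work offers other tools for the third step. These include the Cartan–Fubini extension theorem [HM2], used in Gutt's version of the proof [Gu], the study of vector fields through prolongations [HM3], and Mok's recognition theorem [Mk2]. Each of them rests on a substantial theory of geometric structures.

We keep the plan and the induction of [HM1], and replace the main argument in each step. For the third step, a section of $\mathcal O(k)$ restricts on every line to a polynomial of degree at most $k$. Its leading Taylor term at a point inherits this property along the directions of lines, and the polynomials with this property are exactly the sections of $\mathcal O(k)$ on $S$. Semicontinuity forces all of them to occur, which produces a degeneration of $X_0$ to $S$. For the second step, we show that the covectors annihilating all lines form a sheaf of nonnegative degree, whose determinant would give a holomorphic form on $X_0$. The Grassmannian case of the first step reduces to checking that a linear system has no base point. Projective spaces and quadrics need no separate treatment.

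Several ingredients have predecessors. For $k=1$ the leading terms are the classical fundamental forms. Those of $S$ were described by Landsberg–Manivel [LM] and used to characterize $S$ by Hwang–Yamaguchi [HY], and Fu–Hwang [FH] attach a model variety to any system of fundamental forms. Playing an upper bound from the cone against a lower bound from semicontinuity is an idea used for vector fields in [HM3]. The computation in Lemma 5 is the one behind Mok's parallel transport of the second fundamental form [Mk2], and related degree estimates for jets appear in Jiang–Li [JL]. To our knowledge, the uses made of these ideas in Propositions 1 and 5 are new. Apart from general results of complex geometry, we quote only the classical facts about $S$ listed in (1.1) and the standard facts about rational curves listed in (2.2).

In §1 we recognize $S$ from the lines through a single point together with the Hilbert function. In §2 we set up the spaces of marked lines, and in §3 we carry out the inductive step. In §4 we prove that the tangents to lines span. The proofs of Theorems 1 and 1′ are assembled in §5.

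**Table of Contents**

§1 Section rings of Hermitian symmetric spaces

§2 Spaces of marked lines

§3 Polarized limits of products of two projective spaces

§4 Covectors annihilating the lines in the central fiber

§5 Identification of the central fiber

## §1 Section rings of Hermitian symmetric spaces

**(1.1)** Let $n=\dim S$ and fix $o\in S$. Write $\mathfrak g=\mathfrak m^-\oplus\mathfrak k\oplus\mathfrak m^+$ for the Harish-Chandra decomposition of the complex simple Lie algebra of $\operatorname{Aut}(S)$, and $K$ for the connected group with Lie algebra $\mathfrak k$. Then $V:=\mathfrak m^+=T_oS$ is an irreducible $K$-module. Let $\mathcal C\subset\mathbb PV$ be the orbit of the highest weight line, and let $\widehat{\mathcal C}\subset V-\{0\}$ be the cone over it. It spans $V$, and $H^0(\mathcal C,\mathcal O(1))=V^*$ by the Borel–Weil theorem. The following facts are classical (cf. [W], [Mk1, Appendix III], [LM, §4]).

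(a) $\operatorname{Pic}S$ is generated by a very ample line bundle $\mathcal O(1)$. The space $V$ embeds in $S$ as the complement of an irreducible divisor $D\in|\mathcal O(1)|$, and the translations of $V$ extend to automorphisms of $S$.

(b) The curves of degree 1 through $o$ are the closures of the lines $\mathbb C\alpha$, $\alpha\in\widehat{\mathcal C}$. Hence the curves of degree 1 not contained in $D$ are the closures of the affine lines $v+\mathbb C\alpha$, $v\in V$.

(c) $\mathcal C$ is a point, an irreducible Hermitian symmetric space of the compact type of dimension $<n$, or a Segre variety. Explicitly:

| $S$ | $\mathcal C$ |
|---|---|
| $\mathrm{Gr}(a+1,a+b+2)$, $a,b\ge0$ | $\mathbb P^a\times\mathbb P^b$, embedded by $\mathcal O(1,1)$ |
| $\mathrm{OG}(m,2m)$, $m\ge5$ | $\mathrm{Gr}(2,m)$ |
| $\mathrm{LG}(m,2m)$, $m\ge2$ | $\mathbb P^{m-1}$, embedded by $\mathcal O(2)$ |
| $Q^n$, $n\ge5$ | $Q^{n-2}$ |
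| the Cayley plane | $\mathrm{OG}(5,10)$ |
| the space of type $E_7$ | the Cayley plane |

(d) A rational homogeneous manifold $Y$ has $H^1(Y,T_Y)=0$ [Bo]. A regular family is trivial near any fiber satisfying this vanishing [KS].

**Lemma 1.** *A section of $\mathcal O(1)$ on $\mathcal C$ whose 2-jet vanishes at some point is zero.*

*Proof.* By homogeneity we may take the point to be $[\alpha]$, where $\alpha\in V$ is a root vector for the highest root of $\mathfrak g$. Let $h\in\mathfrak k$ be the corresponding coroot. Every other positive root takes the value $0$ or $1$ on $h$. So the eigenvalues of $h$ on $V$ lie in $\{0,1,2\}$, and the eigenspace for $2$ is $\mathbb C\alpha$. In particular, the eigenspaces of $h$ in $\mathfrak k$ with eigenvalue $\geq0$ preserve $\mathbb C\alpha$.

By irreducibility and the Poincaré–Birkhoff–Witt theorem, $V$ is spanned by the vectors $\xi_1\cdots\xi_i\alpha$, where the $\xi_l\in\mathfrak k$ are eigenvectors with eigenvalue $\le-1$. These vectors vanish for $i\ge3$. If $\lambda\in V^*$ has zero 2-jet at $[\alpha]$, then $g\mapsto\lambda(g\alpha)$ has zero 2-jet at the identity of $K$. Thus $\lambda$ also kills the vectors with $i\le2$, and $\lambda=0$. ∎

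**(1.2)** For $k\geq0$ define
$$A_k=\{P\in\mathbb C[V]\;:\;\deg_zP(v+z\alpha)\le k\ \text{ for all }v\in V,\ \alpha\in\widehat{\mathcal C}\}.$$

**Lemma 2.** *Restriction to $V$ identifies $H^0(S,\mathcal O(kD))$ with $A_k$. Hence $A=\bigoplus_kA_k$ is a finitely generated graded ring with $\operatorname{Proj}A=S$.*

*Proof.* Let $s_D$ be a section of $\mathcal O(1)$ defining $D$. A nonzero polynomial $P$ can be written as $s/s_D^m$, where $m\geq0$ is its pole order along $D$ and $s\in H^0(S,\mathcal O(m))$ does not vanish identically on $D$. On the closure of $v+\mathbb C\alpha$, the section $s_D$ has one simple zero, at $z=\infty$. Therefore $\deg_zP(v+z\alpha)\le m$, with equality if $s$ is nonzero at that point.

Choose a smooth point $y\in D$ with $s(y)\neq0$. The tangents to the curves of degree 1 through $y$ span $T_yS$, so one of these curves is not contained in $D$. Equality holds for this curve. Thus $P\in A_k$ if and only if $m\le k$. ∎

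**(1.3)** Let $M$ be a projective manifold with an ample line bundle $L$. A *line* is a holomorphic map $f:\mathbb P^1\to M$ with $\deg f^*L=1$. It is *free* if $f^*T_M$ is globally generated. In that case $H^1(f^*T_M)=0$, so every section of $f^*T_M$ is the derivative of a deformation of $f$. The following criterion involves only one point of $M$.

**Proposition 1.** *Let $M$ be a connected projective manifold with an ample line bundle $L$, and let $x\in M$. Assume that*

(i) *there is a linear identification $T_xM=V$ under which every $\alpha\in\widehat{\mathcal C}$ equals $f'(0)$ for some free line $f$ with $f(0)=x$;*

(ii) *$h^0(M,L^k)\ge h^0(S,\mathcal O(k))$ for all $k\geq0$.*

*Then $M\cong S$.*

*Proof.* Choose $V$-valued coordinates centered at $x$ that induce the given identification, and a local frame of $L$. A nonzero section $s\in R_k:=H^0(M,L^k)$ then has a Taylor expansion at $x$. Its *leading term* is the nonzero homogeneous part $P\in\mathbb C[V]$ of lowest degree, say of degree $j$.

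We claim that $P\in A_k$. Given $v\in V$ and $\alpha\in\widehat{\mathcal C}$, take $f$ as in (i). By freeness there is a deformation $F:\Delta\times\mathbb P^1\to M$ of $f=F(0,\cdot)$ such that, in our coordinates,
$$F(\varepsilon,z)=\varepsilon v+z\alpha+(\text{terms of order}\ge2\text{ in }\varepsilon,z).$$
After shrinking $\Delta$, the bundle $F^*L$ is the pull-back of $\mathcal O_{\mathbb P^1}(1)$. In the standard frame over $\Delta\times\mathbb C$, the section $F^*s$ is therefore a function $g(\varepsilon,z)$ which is a polynomial of degree $\le k$ in $z$. On the other hand, for some constant $c\ne0$,
$$g(\varepsilon,z)=c\,P(\varepsilon v+z\alpha)+(\text{terms of order}>j\text{ in }\varepsilon,z).$$
So $P(\varepsilon v+z\alpha)$ has degree $\le k$ in $z$. Setting $\varepsilon=1$ proves the claim.

Let $R_k^j\subset R_k$ consist of the sections vanishing to order $\ge j$ at $x$, with $R^j_k=R_k$ for $j\le0$. This is a finite filtration of $R_k$, and taking leading terms embeds $\bigoplus_jR^j_k/R_k^{j+1}$ in $A_k$. By (ii) and Lemma 2 we have $\dim R_k\geq\dim A_k$, so this embedding is bijective. Leading terms are multiplicative. Hence the associated graded ring of $R=\bigoplus_k R_k$ is $A$.

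Now form the Rees ring
$$\mathcal R=\bigoplus_{k\ge0}\ \bigoplus_{j\in\mathbb Z}\tau^{-j}R^j_k\ \subset\ R[\tau,\tau^{-1}],$$
graded by $k$. It is torsion-free, hence flat, over $\mathbb C[\tau]$, and
$$\mathcal R/\tau\mathcal R=A,\qquad\mathcal R/(\tau-c)\mathcal R\cong R\quad(c\neq0).$$
It is finitely generated over $\mathbb C[\tau]$: lifts of finitely many leading terms generating $A$ will do, by descending induction on $j$ for each $k$. Thus $\operatorname{Proj}\mathcal R\to\mathbb C$ is flat and projective, with fiber $S$ over $0$ and fiber $M$ over every other point. All fibers are smooth, so this is a regular family. By (1.1)(d), $M\cong S$. ∎

## §2 Spaces of marked lines

**(2.1)** We begin by putting a polarization on the family of Theorem 1.

**Lemma 3.** *Let $Y\to\Delta$ be a regular family with $Y_0$ Kähler and $Y_t$ rational homogeneous for $t\ne0$. Then $Y_0$ has no nonzero holomorphic $r$-form for $r\ge1$. Moreover, the maps $\operatorname{Pic}Y\to\operatorname{Pic}Y_t\to H^2(Y_t,\mathbb Z)$ are bijective for every $t\in\Delta$.*

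*Proof.* The Hodge numbers are upper semicontinuous in $t$. As every fiber is Kähler, they add up to the Betti numbers, so they are constant. Hence $h^{r,0}(Y_t)=h^{0,r}(Y_t)=0$ for all $t$ and all $r\ge1$. Since $\Delta$ is Stein, it follows that $H^r(Y,\mathcal O)=0$ for $r\geq1$. Now apply the exponential sequence on $Y$ and on $Y_t$, noting that $Y_t\subset Y$ is a homotopy equivalence. ∎

From now on $\pi:X\to\Delta$ is as in Theorem 1, and $T$ is its relative tangent bundle. Let $L$ be the generator of $\operatorname{Pic}X\cong\mathbb Z$ of which $\det T$ is a positive power. It restricts to $\mathcal O(1)$ on $X_t$ for $t\ne0$, so semicontinuity gives
$$h^0(X_0,L^k)\ge h^0(S,\mathcal O(k))\qquad(k\ge0).\tag{1}$$
In particular $L|_{X_0}$ is represented by a nonzero effective divisor, which has positive volume for a Kähler form $\omega$. As $b_2(X_0)=1$, the class $c_1(L|_{X_0})$ is a positive multiple of $[\omega]$. So $L|_{X_0}$ is ample. After shrinking $\Delta$, some power $L^m$ embeds $X$ in $\mathbb P^N\times\Delta$.

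**(2.2)** Let $\mathcal U$ be the space of pairs $(f,z)$, taken modulo $\operatorname{Aut}\mathbb P^1$, where $f$ is a line in a fiber of $\pi$ and $z\in\mathbb P^1$. Define
$$\rho:\mathcal U\to X,\qquad\rho(f,z)=f(z),\qquad\mathcal M_x=\rho^{-1}(x).$$
Let $\Psi$ be the line bundle on $\mathcal U$ with fiber $T^*_z\mathbb P^1$ at $(f,z)$.

A stable map of genus 0 and $L$-degree 1 with one marked point has irreducible domain and no automorphisms. Hence $\mathcal U$ is a closed subspace of $\overline M_{0,1}(\mathbb P^N,m)\times\Delta$. It is projective over $\Delta$ and carries a universal $\mathbb P^1$-bundle with a marked section [FP]. We use three standard facts [Ko, II.1 and II.3].

(e) If $f$ is free, then its deformations fixing $f(z)$ are unobstructed and $\rho$ is smooth at $(f,z)$. The relative tangent space $T_\rho$ there is $H^0(f^*T(-z))/H^0(T_{\mathbb P^1}(-z))$.

(f) The non-free lines of $X_0$ sweep out a closed subvariety $B\ne X_0$.

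(g) A general deformation in $X_0$ of a free line avoids any given subvariety of $X_0$ of codimension $\ge2$, and meets any given dense Zariski-open subset.

Every line in a homogeneous fiber is free. So $\rho$ is a regular family of projective manifolds over $X-B$. For $x\notin X_0$, sending a marked line to its tangent direction identifies $(\mathcal M_x,\Psi)$ with $(\mathcal C,\mathcal O(1))$, by (1.1)(b).

**(2.3)** The next lemma is a form of Mori's bend-and-break.

**Lemma 4.** *For $x\in X_0-B$, the bundle $\Psi$ has positive degree on every curve in $\mathcal M_x$.*

*Proof.* Let $\Sigma$ be the universal $\mathbb P^1$-bundle over the normalization of such a curve, $\Gamma\subset\Sigma$ the marked section, and $e:\Sigma\to X_0$ the evaluation map. A line is the normalization of its image, so only finitely many points of $\mathcal M_x$ give the same curve in $X_0$. Thus $e(\Sigma)$ is a surface and $(e^*L)^2>0$. Since $e(\Gamma)=\{x\}$, we have $e^*L\cdot\Gamma=0$, and the Hodge index theorem gives $\Gamma^2<0$. The normal bundle of $\Gamma$ is the pull-back of $\Psi^{-1}$. ∎

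## §3 Polarized limits of products of two projective spaces

**(3.1)** The Segre varieties in (1.1)(c) are not covered by Theorem 1, so the induction needs the following supplement. As in [HM1, §3], the starting point is that limits of lines in the two factors cannot break.

**Proposition 2.** *Let $Y\subset\mathbb P^N\times\Delta$ be a regular family over $\Delta$ with $Y_t\cong\mathbb P^a\times\mathbb P^b$ for $t\ne0$, where $a,b\ge1$. Let $H$ be a line bundle on $Y$ which restricts to $\mathcal O(1,1)$ on these fibers and has positive degree on every curve in $Y_0$. Then $Y_0\cong\mathbb P^a\times\mathbb P^b$.*

*Proof.* By Lemma 3 and local triviality over $\Delta-\{0\}$, we can write $H=H_1\otimes H_2$, where $H_1$ and $H_2$ restrict to $\mathcal O(1,0)$ and $\mathcal O(0,1)$ on each $Y_t$, $t\ne0$. The direct image of $H_1$ on $\Delta$ is torsion-free, hence free, of rank $a+1$. Let $E\subset H^0(Y,H_1)$ be the $\mathbb C$-span of a basis. Then $E$ restricts injectively to every fiber. We show that $E$ has no base point on $Y_0$.

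Take $t_i\to0$ and subspaces $Z_i=\mathbb P^a\times\{q_i\}\subset Y_{t_i}$. Their degrees in $\mathbb P^N$ are constant, so we may assume that they converge as cycles. The support $Z\subset Y_0$ of the limit has pure dimension $a$. Fix a smooth point $y$ of $Z$.

Let $w\in Y_0$ be arbitrary. Choose $y_i\in Z_i$ tending to $y$ and $w_i\in Y_{t_i}$ tending to $w$. Join $y_i$ to $w_i$ by a line in $Z_i$ followed by a line in some $\{p_i\}\times\mathbb P^b$. Along a subsequence these two lines converge to cycles of $H$-degree 1, which are reduced and irreducible by the hypothesis on $H$. We obtain irreducible curves $C_1,C_2$ with
$$y\in C_1\subset Z,\qquad C_1\cap C_2\ne\emptyset,\qquad w\in C_2,\qquad H_1\cdot C_1=1,\qquad H_1\cdot C_2=0.$$
In particular, a section of $H_1$ vanishes either everywhere or nowhere on $C_2$.

Suppose that $s\in E$ and that the 1-jet of $s|_Z$ at $y$ is zero. Then $s$ vanishes on $C_1$, because $H_1\cdot C_1=1$. Hence it vanishes on $C_2$, and so at $w$. As $w$ was arbitrary, $s=0$. Thus $E$ injects into the space of 1-jets of $H_1|_Z$ at $y$. Both spaces have dimension $a+1$, so $E$ embeds a neighborhood of $y$ in $Z$ into $\mathbb P^a$.

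It follows that $E$ defines a nonconstant map on $C_1$. Since $H_1\cdot C_1=1$, it has no base point on $C_1$. Some $s\in E$ is therefore nonzero at a point of $C_1\cap C_2$, and hence at $w$.

The same argument applies to $H_2$. We get a proper holomorphic map $Y\to\mathbb P^a\times\mathbb P^b\times\Delta$ which is an isomorphism over $t\ne0$. It pulls $\mathcal O(1,1)$ back to $H$, so it contracts no curve. A finite bimeromorphic map between manifolds is an isomorphism. ∎

**(3.2)** We can now carry out the inductive step, following [HM1].

**Proposition 3.** *Assume Theorem 1 in dimensions less than $n$. Then $(\mathcal M_x,\Psi)\cong(\mathcal C,\mathcal O(1))$ for every $x\in X_0-B$.*

*Proof.* Let $\sigma$ be a local section of $\pi$ with $\sigma(0)=x$. By (2.2), the manifolds $\mathcal M_{\sigma(t)}$ form a regular projective family whose fibers over $t\ne0$ are isomorphic to $\mathcal C$. We have $\mathcal M_x\cong\mathcal C$ in each case of (1.1)(c). This is clear for a point, it is the inductive hypothesis for an irreducible space, and it follows from Lemma 4 and Proposition 2 for a Segre variety.

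By (1.1)(d) the family is trivial near $0$. Since $\operatorname{Pic}\mathcal C$ is discrete, the isomorphism class of the pair $(\mathcal M_{\sigma(t)},\Psi)$ is independent of $t$. ∎

## §4 Covectors annihilating the lines in the central fiber

**(4.1)** In this section we work on $X_0$ alone, and restrict $\mathcal U$ and $\rho$ accordingly. A covector $\theta\in T_x^*$ defines a section $\widehat\theta\in H^0(\mathcal M_x,\Psi)$ by
$$\widehat\theta(f,z)=\theta\circ df_z.$$
Let $N_x\subset T_x^*$ be the kernel of $\theta\mapsto\widehat\theta$. It consists of the covectors annihilating all lines through $x$.

On the open set of free marked lines, let $J$ be the vector bundle of 2-jets of sections of $\Psi$ along the fibers of $\rho$. Taking the 2-jet of $\widehat\theta$ defines a holomorphic bundle map
$$\varphi:\rho^*T^*\longrightarrow J.$$
Each free line $f$ has a canonical lift $\tilde f:\mathbb P^1\to\mathcal U$, $z\mapsto(f,z)$, which lies in this open set.

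**Lemma 5.** *For a free line $f$, a section of $\tilde f^*J$ that vanishes at one point vanishes identically.*

*Proof.* For a globally generated bundle $E$ on $\mathbb P^1$, the spaces $H^0(E(-z))$, $z\in\mathbb P^1$, are the fibers of the bundle $H^0(E(-1))\otimes\mathcal O(-1)$. Applying this to $f^*T$ and $T_{\mathbb P^1}$ in (2.2)(e), we see that $\tilde f^*T_\rho$ is a direct sum of copies of $\mathcal O(-1)$. Also $\tilde f^*\Psi=\mathcal O(-2)$.

The bundle $J$ has a filtration with quotients $\Psi\otimes\operatorname{Sym}^iT_\rho^*$, $i=0,1,2$. These pull back to direct sums of copies of $\mathcal O(i-2)$, and $i-2\le0$. Hence $H^0(\tilde f^*J\otimes\mathcal O(-1))=0$. ∎

The second observation about free lines is a first-order one.

**Proposition 4.** *Let $f$ be a free line and $x=f(0)$. Every $\theta\in N_x$ is the value at $0$ of a global section of $f^*T^*$.*

*Proof.* Write $f^*T=E\oplus\mathcal O^q$, where $E$ is a sum of line bundles of positive degree. Given $v\in E_0$, there is a section $\eta$ of $E$ with $\eta=zv+O(z^2)$. By (2.2)(e), $\eta$ is the derivative at $\varepsilon=0$ of a family of lines $f_\varepsilon$ with $f_0=f$ and $f_\varepsilon(0)=x$. Differentiating $\theta(f_\varepsilon'(0))=0$ in $\varepsilon$ gives $\theta(v)=0$. So $\theta$ lies in the annihilator of $E$, which is a trivial subbundle of $f^*T^*$. ∎

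**(4.2)** We now rule out linear degeneracy.

**Proposition 5.** *Suppose that $(\mathcal M_x,\Psi)\cong(\mathcal C,\mathcal O(1))$ for all $x\in X_0-B$. Then $N_x=0$ for general $x$.*

*Proof.* Over $X_0-B$, the spaces $H^0(\mathcal M_x,\Psi)$ have constant dimension and form an algebraic vector bundle. The $N_x$ are the fiberwise kernels of a map from $T^*$ to this bundle. So there is a saturated subsheaf $\mathcal N\subset T^*$ on $X_0$ which, on a dense Zariski-open set $O\subset X_0-B$, is a subbundle with fibers $N_x$. Being saturated, $\mathcal N$ is a subbundle outside a subvariety $Z$ of codimension $\ge2$. Suppose that its rank $r$ is positive.

By (2.2)(g), choose a free line $f$ that avoids $Z$ and has $x=f(0)\in O$. By the hypothesis and Lemma 1,
$$\ker\varphi_{(f,z)}=N_{f(z)}\qquad\text{whenever }f(z)\in O.\tag{2}$$
Let $\theta\in N_x$, and extend it to a global section $\Theta$ of $f^*T^*$ by Proposition 4. The section $\varphi(\Theta)$ of $\tilde f^*J$ vanishes at $0$, so it is zero by Lemma 5. By (2), $\Theta(z)\in N_{f(z)}$ for all but finitely many $z$. Hence $\Theta$ is a section of the subbundle $f^*\mathcal N$.

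Thus $f^*\mathcal N$ is generated at $0$ by global sections, and its degree $d$ is nonnegative. Since $\operatorname{Pic}X_0$ is generated by $L$, we have $\det\mathcal N\cong L^d$ on $X_0-Z$. This line bundle has a nonzero section by (1). Through the inclusion $\det\mathcal N\subset\Lambda^rT^*$, that section gives a nonzero holomorphic $r$-form on $X_0-Z$, and hence on $X_0$. This contradicts Lemma 3. ∎

**Remarks.** The argument depends on the fact that jets of order 2 suffice in Lemma 1. With jets of order 3, summands $\mathcal O(1)$ would appear in the proof of Lemma 5. Some such restriction is necessary: on a homogeneous contact manifold of Picard number 1 other than projective space, the tangents to lines span only the contact distribution.

## §5 Identification of the central fiber

**(5.1)** *Proof of Theorem 1.* We use induction on $n$. For $n=1$ the variety $\mathcal C$ is a point, and no inductive hypothesis is needed.

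By Propositions 3 and 5, there is a point $x\in X_0-B$ at which $(\mathcal M_x,\Psi)\cong(\mathcal C,\mathcal O(1))$ and the linear map
$$T_x^*\longrightarrow H^0(\mathcal M_x,\Psi)\cong H^0(\mathcal C,\mathcal O(1))=V^*,\qquad\theta\mapsto\widehat\theta,$$
is injective. Both sides have dimension $n$, so its transpose $u:V\to T_x$ is an isomorphism.

A vector $\alpha\in\widehat{\mathcal C}$ is a nonzero element of the total space of $\mathcal O_{\mathcal C}(-1)\cong\Psi^{-1}$. It therefore corresponds to a marked line $(f,z)\in\mathcal M_x$ together with a nonzero vector $\zeta\in T_z\mathbb P^1$. By the definition of $\widehat\theta$ we have $u(\alpha)=df_z(\zeta)$. After reparametrizing $f$, this reads $f(0)=x$ and $f'(0)=u(\alpha)$. The line $f$ is free because $x\notin B$.

So $(X_0,L,x)$ satisfies condition (i) of [(1.3), Proposition 1], and condition (ii) is the inequality (1). We conclude that $X_0\cong S$. ∎

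**(5.2)** *Proof of Theorem 1′.* The reduction to Theorem 1 is essentially that of [HM1]. Any two points of the base are joined by a chain of irreducible curves, so after normalizing we may assume that the base is a smooth connected curve. The fibers with $H^1(T)=0$ lie over a nonempty Zariski-open subset. The family is locally trivial over this connected set by (1.1)(d), so all these fibers are isomorphic to $S$.

Each of the finitely many remaining fibers $M$ is a smooth complete algebraic variety with $b_2=1$, and such a variety is projective. Indeed, the complement of a nonempty affine open subset of $M$ has pure codimension 1. So every irreducible subvariety of positive dimension meets some effective divisor that does not contain it. No nonzero effective divisor is numerically trivial, so $b_2=1$ makes all of them numerically positive multiples of one divisor $D_0$. By induction on the dimension, $D_0^{\dim W}\cdot W>0$ for every irreducible subvariety $W$, and $D_0$ is ample by the Nakai–Moishezon criterion.

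Theorem 1 now shows that $M$ is biholomorphic to $S$. Both being projective, they are isomorphic as algebraic varieties. ∎
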